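\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}

\title{Bounds and Algorithms for Minimal Feedback Vertex Sets in Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $F$ of vertices of a digraph $D$ is a {\em feedback vertex set} if $D-F$ has no directed cycle. It is {\em minimal} if no proper subset of $F$ has this property. For undirected graphs and for tournaments on $n$ vertices, the number of minimal feedback vertex sets has long been known to be $O(c^n)$ with $c<2$. For general digraphs, the existence of such a bound has been an open problem. We settle it by proving that every digraph on $n$ vertices has at most $1.98^n$ minimal feedback vertex sets. It follows that these sets can be listed in time $1.98^n n^{O(1)}$. The proof gives a polynomial-time randomized algorithm that finds each of them with probability at least $1.98^{-n}$. We also construct digraphs with more than $1.5846^n$ minimal feedback vertex sets, improving on the lower bound $1.5448^n$ given by the tournaments of Gaspers and Mnich (2013).
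\end{abstract}

\section{Introduction}

A {\em feedback vertex set} of a graph is a set of vertices that meets every cycle. How many inclusion-minimal feedback vertex sets can a graph on $n$ vertices have? The answer determines the worst-case time needed to list them, because Schwikowski and Speckenmeyer \cite{SS} showed how to do so with polynomial delay. For undirected graphs, Fomin et al.\ \cite{FGPR} proved an upper bound of $1.8638^n$ and a lower bound of $105^{n/10}>1.5926^n$. Gaspers and Lee \cite{GL} lowered the upper bound to $O(1.8527^n)$.

In a digraph, a feedback vertex set has to meet the directed cycles only. Here the question goes back to Moon \cite{Moon}, who proved in 1971 that a tournament has at most $1.7170^n$ minimal feedback vertex sets. This was improved to $1.6740^n$ by Gaspers and Mnich \cite{GM} and to $1.5949^n$ by Mnich and Teutrine \cite{MT}. Gaspers and Mnich also constructed tournaments with $21^{n/7}>1.5448^n$ minimal feedback vertex sets, and they pointed out that no non-trivial upper bound was known for general digraphs. To our knowledge, it has remained open whether there is a bound $O(c^n)$ with $c<2$.

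More is known about finding a single optimal solution. Razgon \cite{Razgon} computes a smallest feedback vertex set of a digraph in time $1.9977^nn^{O(1)}$. Very recently, Kundu et al.\ \cite{Kundu} derived subexponential algorithms for many related problems, assuming fast algorithms for satisfiability and its counting version. Results of this kind do not bound the number of minimal solutions.

In this paper we prove that a digraph on $n$ vertices has at most $1.98^n$ minimal feedback vertex sets (Theorem \ref{main}). Hence they can be listed in time $1.98^nn^{O(1)}$, and a randomized algorithm finds one of minimum weight within the same time and in polynomial space (Theorem \ref{listing}). We also raise the lower bound for digraphs to $63^{n/9}>1.5846^n$ (Theorem \ref{lower}). We do not determine the exact growth rate.

Our method comes from a different problem, that of finding out-branchings with many leaves. Building on Kneis et al.\ \cite{KLR}, Daligault et al.\ \cite{DGKY} grow an out-tree and branch at its current leaves. They measure progress by two quantities: the number of vertices fixed as leaves and the number of leaves of the growing tree. A vertex with three or more children makes good progress. In the critical case of two children, they gain by fixing the status of one more vertex. We follow this plan, growing the out-tree inside the complement of the unknown feedback vertex set. Two changes are needed. The extra vertex is obtained in \cite{DGKY} by an exchange argument, which would lose solutions here, so we obtain it from minimality instead. Also, several children need not give several leaves, since one child may reach all the others. In an acyclic digraph at most one child can do so, and we therefore choose the next child at random. Bounding the number of solutions through the probability of finding each one is a standard device; see Paturi et al.\ \cite{PPZ}.

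Our digraphs have no parallel arcs, but may have loops and pairs of opposite arcs. Paths and cycles are directed, and a loop is a cycle. We write $V(D)$ for the vertex set of $D$, $n$ for its size, and $N^+(v)$ and $N^-(v)$ for the sets of out-neighbors and in-neighbors of $v$. A set $U\subseteq V(D)$ is {\em acyclic} if the induced subgraph $D[U]$ has no cycle. The family of inclusion-maximal acyclic sets is denoted by $\M(D)$. Its members are exactly the complements of the minimal feedback vertex sets.

Let $v$ be a vertex without a loop. To {\em bypass} $v$ is to delete it and add an arc $xy$ for all $x\in N^-(v)$ and $y\in N^+(v)$; this arc is a loop if $x=y$. The resulting digraph is denoted by $D/v$. The operation is familiar in work on feedback sets (cf.\ \cite{LL}), and we need only its basic properties.

\begin{lemma}\label{basic}
Let $U\in\M(D)$ and $v\in V(D)$.
\begin{description}
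\item[(i)] If $v\notin U$, then $U\in\M(D-v)$. If, moreover, $v$ has no loop, then $U$ meets $N^+(v)$.
\item[(ii)] If $v\in U$, then $v$ has no loop and $U-v\in\M(D/v)$. A vertex of $U-v$ reaches another in $D[U]$ if and only if it does so in $(D/v)[U-v]$.
\end{description}
\end{lemma}
\begin{proof}
The first claim of (i) is immediate. For the second, maximality gives a cycle through $v$ in $D[U\cup\{v\}]$, and the successor of $v$ on this cycle lies in $U$.

For (ii), let $Z\subseteq V(D)-v$. A walk in $D[Z\cup\{v\}]$ with both ends in $Z$ becomes a walk in $(D/v)[Z]$ when the occurrences of $v$ are omitted. Conversely, every added arc $xy$ can be replaced by the walk $xvy$. Thus reachability within $Z$ is the same in the two digraphs, and $Z\cup\{v\}$ is acyclic in $D$ if and only if $Z$ is acyclic in $D/v$. This gives (ii).
\end{proof}

\section{Growing an Out-Tree in an Acyclic Set}

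Imagine a depth-first search of $D[U]$ in which we learn whether a vertex belongs to $U$ only when we try to enter it. We describe a state of this search by a {\em triple} $(D,X,S)$. Here $D$ is a digraph on the undecided vertices, $X\subseteq V(D)$ is a set of candidates for the next step, and $S=(O_1,\dots,O_h)$, $h\ge 0$, is a list of subsets of $V(D)$ to which the search will return, in this order. Formally, $X$ and the sets $O_i$ are arbitrary; they may overlap or be empty.

We write $(Z,S)$ for the list $S$ with a set $Z$ inserted at the front. When vertices are deleted from $D$, they are also dropped from the sets of $S$, without change of notation. For a vertex $w$ without a loop, let $Z/w=(Z-w)\cup N^+(w)$ if $w\in Z$, and $Z/w=Z$ otherwise. Let $S/w=(O_1/w,\dots,O_h/w)$.

\begin{definition}\label{defell}
Let $(D,X,S)$ be a triple and let $U$ be acyclic in $D$. For $Z\subseteq V(D)$, let $R_U(Z)$ be the set of vertices reachable in $D[U]$ from $Z\cap U$, including $Z\cap U$ itself. Put
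$$R_i=R_U(X\cup O_1\cup\dots\cup O_i)\qquad (0\le i\le h).$$
Then $\ell_U(D,X,S)$ is the number of strict inclusions in the chain $R_0\subseteq R_1\subseteq\dots\subseteq R_h$.
\end{definition}

If $R_{i-1}\ne R_i$, then the search will find an unvisited vertex of $U$ when it returns to $O_i$. It will start a new branch there, and this branch will end in a new leaf. So $\ell_U$ counts leaves that the out-tree is already certain to acquire. This picture is only a guide; the proofs use Definition \ref{defell} directly.

\begin{lemma}\label{ops}
Let $(D,X,S)$ be a triple, let $U$ be acyclic in $D$, and let $\ell=\ell_U(D,X,S)$.
\begin{description}
\item[(i)] If $Z\cap U=\emptyset$, then $\ell_U(D-Z,X-Z,S)=\ell$.
\item[(ii)] If $Y\subseteq X$, then $\ell_U(D,Y,(X,S))$ equals $\ell$ when $R_U(Y)=R_U(X)$, and equals $\ell+1$ otherwise.
\item[(iii)] If $w\in U$, then $\ell_{U-w}(D/w,X/w,S/w)\ge\ell-1$. If $w\in U\cap X$, then this number equals $\ell$.
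\end{description}
\end{lemma}
\begin{proof}
In (i) the chain does not change. In (ii) it gains the new first term $R_U(Y)\subseteq R_0$.

Consider (iii). A vertex other than $w$ is reachable from $w$ in $D[U]$ if and only if it is reachable from $N^+(w)\cap U$. Together with Lemma \ref{basic}(ii), this shows that $R_{U-w}(Z/w)$, computed in $D/w$, equals $R_U(Z)-w$ for every $Z$. Since $(Z\cup Z')/w=(Z/w)\cup(Z'/w)$, the new chain is $R_0-w\subseteq\dots\subseteq R_h-w$. A strict inclusion is lost only where $R_i-R_{i-1}=\{w\}$. This happens for at most one $i$, and for none if $w\in R_0$.
\end{proof}

The next lemma says that entering a candidate usually secures one more leaf.

\begin{lemma}\label{newleaf}
With the notation of Lemma \ref{ops}, let $\ell_v=\ell_U(D,\{v\},(X,S))$ for $v\in X\cap U$. Then $\ell_v\ge\ell$ for all these vertices, and $\ell_v=\ell+1$ for all but at most one of them.
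\end{lemma}
\begin{proof}
By Lemma \ref{ops}(ii), it suffices to show that at most one $v\in X\cap U$ satisfies $R_U(\{v\})=R_U(X)$. Two such vertices would reach each other in $D[U]$, which is acyclic.
\end{proof}

\section{A $1.98^n$ Upper Bound}

We now turn the search into a randomized algorithm. Its analysis charges a factor $\lambda$ for every undecided vertex and credits a factor $\alpha$ for every leaf counted by $\ell_U$. Let
$$\lambda=1.98,\qquad \alpha=\frac65,\qquad \beta=\frac{12}{11}.$$
The first two rows of the table below define numbers $a_d\le b_d$ for $0\le d\le 3$. We also put
$$p_d=\frac1{b_d}+\Bigl(1-\frac{a_d}{b_d}\Bigr)\lambda^{-d}\quad(0\le d\le3),\qquad
q_d=\alpha\sum_{j=1}^{d}\lambda^{-j}\quad(0\le d\le 2),\qquad q_3=1.$$
The last two rows give these values rounded up.

\begin{center}
\begin{tabular}{c|cccc}
$d$ & $0$ & $1$ & $2$ & $3$\\ \hline
$a_d$ & $1$ & $1$ & $12/11$ & $144/121$\\
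$b_d$ & $1$ & $6/5$ & $6/5$ & $68/55$\\ \hline
$p_d\le$ & $1$ & $0.918$ & $0.857$ & $0.814$\\
$q_d\le$ & $0$ & $0.607$ & $0.913$ & $1$
\end{tabular}
\end{center}

\noindent Thus $b_1=b_2=\alpha$ and
\begin{equation}\label{ident}
a_d=\beta a_{d-1},\qquad b_d=\beta\,\frac{1+(d-1)\alpha}{d}\qquad(d=2,3).
\end{equation}
In every column, $\alpha p_d+q_d\le1.9768$ and $p_d+q_d\le 1.814$. As $\lambda/\beta=1.815$, we have
\begin{equation}\label{ineq}
\alpha p_d+q_d\le\lambda,\qquad p_d+q_d\le\lambda/\beta\qquad(0\le d\le 3).
\end{equation}

For a vertex $v$, let $e(v)=3$ if $v$ has a loop, and $e(v)=\min\{|N^+(v)|,3\}$ otherwise. The algorithm takes a triple with $|X|\le3$ and either returns a set of vertices or fails. It fails whenever it is told to bypass a vertex with a loop.

\begin{quote}
\noindent $\A(D,X,S)$:
\begin{description}
\item[(1)] If $D$ has no vertices, return $\emptyset$.
\item[(2)] If $X=\emptyset$, take a vertex $u$ of the first nonempty set of $S$, or any vertex $u$ if there is no such set, and let $X:=\{u\}$.
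\item[(3)] Choose $v\in X$ uniformly at random and let $e:=e(v)$. Let $c:=\alpha$ if $|X|=1$, and $c:=1$ otherwise. With probability $cp_e/(cp_e+q_e)$ go to step 4. Otherwise go to step 5.
\item[(4)] ({\em Keep $v$.}) Let $D':=D/v$ and $S':=(N^+(v),(X,S)/v)$. Take a set $Y\subseteq N^+(v)$ of size $e$.
\begin{description}
\item[(4.1)] With probability $1/(b_ep_e)$, return $\{v\}\cup\A(D',Y,S')$.
\item[(4.2)] Otherwise return $\{v\}\cup\A(D'-Y,\emptyset,S')$.
\end{description}
\item[(5)] ({\em Discard $v$.}) If $e=3$, return $\A(D-v,X-v,S)$.

Otherwise list $N^+(v)$ as $w_1,\dots,w_e$, with the vertices outside $X$ first. Choose $j\in\{1,\dots,e\}$ with probability $\alpha\lambda^{-j}/q_e$. Let $w:=w_j$, $H:=D-\{v,w_1,\dots,w_{j-1}\}$ and $X':=X\cap V(H)$. The bypasses below are performed in $H$.
\begin{description}
\item[(5.1)] If $w\notin X$, return $\{w\}\cup\A(H/w,X',S/w)$.
\item[(5.2)] If $w\in X$, return $\{w\}\cup\A(H/w,\emptyset,(X',S)/w)$.
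\end{description}
\end{description}
\end{quote}

The probability in (4.1) is at most 1 because $p_e\ge 1/b_e$. Step 5 is never entered with $e=0$, because $q_0=0$. The algorithm does not compute $\ell_U$, which appears only in the analysis. For $|X|\le3$, define
$$f(X,U)=\begin{cases}a_{|X|}&\text{if }X\cap U=\emptyset,\\ b_{|X|}&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{prob}
Let $(D,X,S)$ be a triple with $|V(D)|=n$ and $|X|\le 3$, and let $U\in\M(D)$. Then $\A(D,X,S)$ returns $U$ with probability at least
$$f(X,U)\,\alpha^{\ell_U(D,X,S)}\,\lambda^{-n}.$$
\end{theorem}
\begin{proof}
We use induction on $n$. If $n=0$, then $U=\emptyset$, the claimed bound is $1$, and step 1 returns $U$. Let $n\ge1$.

We first check that step 2 does not decrease the claimed bound. Suppose that it replaces $X=\emptyset$ by $\{u\}$. If $u\notin U$, neither the chain nor $f$ changes. If $u\in U$, then $f$ grows from $1$ to $\alpha$, so it suffices to show that $\ell_U$ drops by at most one. If $S$ has no nonempty set, then $\ell_U$ stays $0$. Otherwise let $O_i$ be its first nonempty set. The terms $R_i,\dots,R_h$ do not change, since $u\in O_i$, and before the step we had $R_0=\dots=R_{i-1}$. So only the inclusion $R_{i-1}\subseteq R_i$ can cease to be strict.

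We may therefore assume that $d=|X|\ge1$. Let $\ell=\ell_U(D,X,S)$, and let $\ell_v$ be as in Lemma \ref{newleaf}. Fix the vertex $v$ chosen in step 3 and let $e=e(v)$.

\medskip
\noindent{\em Claim 1. If $v\in U$ and the algorithm enters step 4, then it returns $U$ with probability at least $\alpha^{\ell_v}\lambda^{1-n}/p_e$.}
\smallskip

By Lemma \ref{basic}(ii), $v$ has no loop and $U-v\in\M(D')$. Apply Lemma \ref{ops}(iii) to the triple $(D,\{v\},(X,S))$ and the vertex $v$, and then apply Lemma \ref{ops}(ii) with $Y\subseteq N^+(v)=\{v\}/v$. This gives $\ell_{U-v}(D',Y,S')\ge\ell_v$. By induction, $U$ is returned through (4.1) with probability at least
$$\frac{f(Y,U-v)}{b_e}\cdot\frac{\alpha^{\ell_v}\lambda^{1-n}}{p_e}.$$
If $U$ meets $Y$, the first factor is $1$ and we are done.

Otherwise the first factor is $a_e/b_e$, and (4.2) contributes as well. By Lemmas \ref{basic}(i) and \ref{ops}(i), we have $U-v\in\M(D'-Y)$ and $\ell_{U-v}(D'-Y,\emptyset,S')\ge\ell_v$. The digraph $D'-Y$ has $n-1-e$ vertices, and (4.2) is taken with probability
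$$1-\frac1{b_ep_e}=\Bigl(1-\frac{a_e}{b_e}\Bigr)\frac{\lambda^{-e}}{p_e}.$$
By induction, $U$ is returned through (4.2) with probability at least $(1-a_e/b_e)\,\alpha^{\ell_v}\lambda^{1-n}/p_e$. Adding the two contributions proves Claim 1.

\medskip
\noindent{\em Claim 2. If $v\notin U$, then $e\ge 1$. If the algorithm then enters step 5, it returns $U$ with probability at least $f(X-v,U)\,\alpha^{\ell}\lambda^{1-n}/q_e$.}
\smallskip

For $e=3$ this follows by induction from Lemmas \ref{basic}(i) and \ref{ops}(i). Let $e\le2$. Then $v$ has no loop, so $U$ meets $N^+(v)$ by Lemma \ref{basic}(i). In particular, $e\ge1$. Let $j$ be the least index with $w_j\in U$, and suppose that the algorithm chooses this $j$. The vertices deleted to form $H$ lie outside $U$. Hence $\ell_U(H,X',S)=\ell$ and $U-w\in\M(H/w)$. The digraph $H/w$ has $n-1-j$ vertices. We show that the recursive call returns $U-w$ with probability at least
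\begin{equation}\label{rec}
f(X-v,U)\,\alpha^{\ell-1}\lambda^{1+j-n}.
\end{equation}

Suppose that $w\notin X$. By the order of the list, none of $w_1,\dots,w_j$ lies in $X$. Thus $X'/w=X'=X-v$ and $f(X',U-w)=f(X-v,U)$. Lemma \ref{ops}(iii) gives $\ell_{U-w}(H/w,X',S/w)\ge\ell-1$, and (\ref{rec}) follows by induction.

Suppose that $w\in X$. Then $X-v$ meets $U$ and has one or two elements, so $f(X-v,U)=\alpha$. Since $w\in X'$, parts (iii) and (ii) of Lemma \ref{ops} give $\ell_{U-w}(H/w,\emptyset,(X',S)/w)\ge\ell$. Induction yields the bound $\alpha^\ell\lambda^{1+j-n}$, which equals (\ref{rec}).

Multiplying (\ref{rec}) by the probability $\alpha\lambda^{-j}/q_e$ of choosing $j$ proves Claim 2.

\medskip
Let $P$ be the probability that $\A(D,X,S)$ returns $U$. Averaging the two claims over the choices of step 3, we obtain
$$P\ \ge\ \frac{\lambda^{1-n}}{d}\left(\sum_{v\in X\cap U}\frac{c\,\alpha^{\ell_v}}{cp_{e(v)}+q_{e(v)}}+\sum_{v\in X-U}\frac{f(X-v,U)\,\alpha^{\ell}}{cp_{e(v)}+q_{e(v)}}\right).$$

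If $d=1$, then $c=\alpha$ and there is a single term, whose denominator is at most $\lambda$ by (\ref{ineq}). Its numerator is at least $\alpha^{\ell+1}=b_1\alpha^\ell$ if $X$ meets $U$, and it is $\alpha^\ell=a_1\alpha^\ell$ otherwise. This is the required bound.

If $d\in\{2,3\}$, then $c=1$ and every denominator is at most $\lambda/\beta$ by (\ref{ineq}). Let $k=|X\cap U|$. If $k=0$, then (\ref{ident}) gives
$$P\ge\beta a_{d-1}\alpha^\ell\lambda^{-n}=a_d\alpha^\ell\lambda^{-n}.$$
If $k\ge1$, then by Lemma \ref{newleaf} the numerators of the first sum add up to at least $(1+(k-1)\alpha)\alpha^\ell$. In each of the $d-k$ terms of the second sum, $X-v$ meets $U$ and has one or two elements, so $f(X-v,U)=\alpha$. By (\ref{ident}),
$$P\ge\beta\,\frac{1+(k-1)\alpha+(d-k)\alpha}{d}\,\alpha^\ell\lambda^{-n}=b_d\alpha^\ell\lambda^{-n}.$$
This completes the induction.
\end{proof}

\begin{theorem}\label{main}
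Every digraph on $n$ vertices has at most $1.98^n$ minimal feedback vertex sets.
\end{theorem}
\begin{proof}
Run $\A$ with $X=\emptyset$ and the empty list. By Theorem \ref{prob}, each $U\in\M(D)$ is returned with probability at least $\lambda^{-n}$. These events are disjoint, so $|\M(D)|\le\lambda^n$.
\end{proof}

\section{Exponential Algorithms for Listing Feedback Vertex Sets}

Schwikowski and Speckenmeyer \cite{SS} proved that the minimal feedback vertex sets of a digraph can be listed deterministically, without repetition, with polynomial delay. Their algorithm may use exponential space. Theorem \ref{main} bounds its total running time, and $\A$ provides a randomized alternative that needs little space.

\begin{theorem}\label{listing}
Let $D$ be a digraph on $n\ge1$ vertices.
\begin{description}
\item[(i)] The minimal feedback vertex sets of $D$ can be listed deterministically in time $1.98^nn^{O(1)}$.
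\item[(ii)] A randomized algorithm with running time $1.98^nn^{O(1)}$ and polynomial space prints only minimal feedback vertex sets, possibly with repetitions, and prints all of them with probability at least $1-2^{-n}$.
\end{description}
\end{theorem}
\begin{proof}
Part (i) follows from \cite{SS} and Theorem \ref{main}.

For (ii), note that each call of $\A$ makes at most one recursive call, which has fewer vertices and at most two more sets in its list. So a run started with $X=\emptyset$ and the empty list takes polynomial time. Perform $\lceil 2n\lambda^n\rceil$ independent runs. After each, test whether the returned set lies in $\M(D)$, and if so print its complement. By Theorem \ref{prob}, a given set is missed with probability at most $\exp(-2n)$. Hence some set is missed with probability at most $2^n\exp(-2n)\le2^{-n}$.
\end{proof}

For nonnegative vertex weights, some feedback vertex set of minimum weight is minimal. Keeping the lightest set printed by either algorithm therefore solves the weighted problem.

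\section{Lower Bound for Oriented Graphs}

An {\em oriented graph} is a digraph without loops or opposite arcs. We construct one on the affine plane $\mathbb{Z}_3^2$. Let $g_1=(1,0)$, $g_2=(0,1)$ and $g_3=(1,1)$. The oriented graph $Q$ has an arc from $x$ to $x+g_i$ for every $x\in\mathbb{Z}_3^2$ and $i=1,2,3$.

The nine lines in directions $g_1,g_2,g_3$ induce directed triangles. The other three lines are $V_i=\{(x_1,x_2):x_1+x_2=i\}$ for $i\in\mathbb{Z}_3$. Each $x\in V_i$ sends arcs to the two vertices $x+g_1$ and $x+g_2$ of $V_{i+1}$, and receives an arc from the third, $x-g_3$. So the arcs from $V_{i+1}$ to $V_i$ form a perfect matching, and any two arcs of this matching lie on a common cycle of length four.

\begin{lemma}\label{five}
No set of five vertices of $Q$ is acyclic.
\end{lemma}
\begin{proof}
Let $Z$ consist of five points. We recall why $Z$ contains a line. If it did not, each of the four parallel classes would split $Z$ into parts of sizes $2,2,1$. The lines would then cover only eight of the ten pairs of points of $Z$, which is impossible.

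If the line is a directed triangle, we are done. Otherwise $Z=V_i\cup\{y,z\}$ for some $i$. If $y$ and $z$ lie in different sets $V_j$, then the line through them meets $V_i$ and is a directed triangle inside $Z$. If they lie in the same set $V_j$, then they form a cycle of length four with their two matching partners in $V_i$.
\end{proof}

\begin{lemma}\label{four}
At least $63$ sets of four vertices of $Q$ are acyclic.
\end{lemma}
\begin{proof}
Suppose that a cycle takes $n_i$ steps equal to $g_i$. Then $n_1\equiv n_2\equiv-n_3\pmod 3$. If its length is at most four, then either it is one of the nine triangles, or $(n_1,n_2,n_3)=(1,1,2)$. In the latter case, if the two steps $g_3$ are consecutive, its vertex set contains one of the triangles. Otherwise its steps are $g_1,g_3,g_2,g_3$ in cyclic order, and it is determined by the tail of the step $g_1$. So there are at most nine cycles of this last kind. Each triangle lies in six sets of size four. Hence at least $\binom94-9\cdot6-9=63$ such sets are acyclic.
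\end{proof}

\begin{theorem}\label{lower}
For every positive multiple $n$ of $9$, there is an oriented graph on $n$ vertices with at least $63^{n/9}>1.5846^n$ minimal feedback vertex sets.
\end{theorem}
\begin{proof}
By Lemmas \ref{five} and \ref{four}, $|\M(Q)|\ge63$. Take $n/9$ disjoint copies of $Q$ and choose a maximal acyclic set in each.
\end{proof}

\section{Open Problems}

Let $M(n)$ be the largest number of minimal feedback vertex sets in a digraph on $n$ vertices. Disjoint unions give $M(n+n')\ge M(n)M(n')$, so $M(n)^{1/n}$ converges. Its limit lies between $1.5846$ and $1.98$, and we do not expect the upper bound to be tight. What is this limit?

One may also ask for a bound $O(c^n)$ with $c<2$ on the number of minimal {\em subset} feedback vertex sets of a digraph, which have to meet only the cycles through a given set of terminals. Our proof does not extend directly, since Lemma \ref{newleaf} fails when the remaining vertices may induce cycles.

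\end{document}
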